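# Kirby calculus for divides with cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The link of a divide with cusps is preserved by complex conjugation, so surgery on it produces a 3-manifold with an involution. We prove the analogue of Kirby's theorem for these diagrams. Every orientation-preserving involution with fixed points on a closed connected oriented 3-manifold arises in this way. Two diagrams give the same involution if and only if they are related by symmetric handle slides, two kinds of blow-up, and one move that changes the parity of the number of cusps.

**MSC classes:** 57R65, 57M60, 57K10, 32S50

## 1. Introduction

A'Campo [1] associated a link in $S^3$ with a *divide*, a system of immersed curves in the disk. Sugawara and Yoshinaga [14] allowed the curves to have cusps, and used them to draw a Kirby diagram for the complement of any complexified real line arrangement. Sugawara [13] then studied which symmetric links arise from divides with cusps.

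Kirby diagrams are useful because they come with a complete set of moves. By Kirby's theorem [7] (see also [2]), two framed links give the same 3-manifold exactly when they are related by handle slides and blow-ups. These moves usually destroy the symmetry of a divide with cusps, and with it the planar picture. A framed divide with cusps really describes a 3-manifold together with an involution. Sakuma [12] proved that periodic maps have symmetric surgery descriptions. We know of no complete set of moves for such descriptions that stays among symmetric links.

We give such a set of moves (Theorem 5.1). It applies to all orientation-preserving involutions with fixed points, with no restriction on the quotient or on the fixed set.

The proof has two parts. First we pass to the quotient by the involution, where a diagram becomes an unknot with bands and framed knots. This is the trick of Montesinos [9]. Then we show that a surface spanning the branch locus determines a diagram up to the moves, that every diagram comes from such a surface, and that the choice of surface does not matter.

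Several ingredients come from earlier work. We use Kirby's theorem in the presence of an embedded surface, as Reshetikhin and Turaev [10] do for ribbon graphs (compare [11]). Our comparison of spanning surfaces adapts the $S^*$-equivalence of Gordon and Litherland [5] from $S^3$ to an arbitrary 3-manifold. Band slides and band swims appear in the study of knotted surfaces [15, 6]. The new points are the completeness of the moves and the fact that adding a tube to a spanning surface needs no move of its own.

Like Kirby's theorem, our result classifies diagrams by their boundaries. It does not decide when two arrangement complements are diffeomorphic.

In §2 we describe involutions and surgery in terms of quotients. In §3 we introduce the diagrams and the moves. Spanning surfaces are studied in §4. The main result is stated and proved in §5.

## 2. Real 3-manifolds and their quotients

All manifolds are smooth. All 3-manifolds are oriented, and diffeomorphisms between them preserve orientation. Surfaces need not be orientable.

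A *real 3-manifold* $(Y,\tau)$ is a closed connected 3-manifold with an orientation-preserving involution $\tau\neq\mathrm{id}$ that has a fixed point. Its quotient is a *triple* $T=(Q,L,\varphi)$. Here $Q=Y/\tau$, the branch locus $L\subset Q$ is a nonempty link, and the class $\varphi\in H^1(Q\smallsetminus L;\mathbb Z/2)$ of the double cover takes the value $1$ on each meridian of $L$.

Taking double branched covers reverses this construction. So real 3-manifolds up to equivariant diffeomorphism correspond to triples up to diffeomorphism. For a link in $S^3$ the class $\varphi$ is unique, and we omit it.

A *band* in $T$ is an embedded rectangle $[0,1]\times[-1,1]\subset Q$ that meets $L$ exactly in its two *feet* $\{0,1\}\times[-1,1]$. Its *core* is $[0,1]\times\{0\}$ and its *dual arc* is $\{1/2\}\times[-1,1]$. A knot $K\subset Q\smallsetminus L$ is *even* if $\varphi(K)=0$ and *odd* otherwise.

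**Definition 2.1.** A *family* $\mathcal D$ in $T$ is a finite disjoint collection of bands and framed knots in $Q\smallsetminus L$. The triple $T(\mathcal D)$ is obtained as follows.

- For each band, replace its feet in $L$ by its other two edges.
- Perform surgery on each framed knot.
- For each odd knot, add its dual knot, the core of the new solid torus, to $L$.

The class $\varphi$ extends uniquely from the complement of a neighborhood of $\mathcal D$.

In the double cover these operations are integral surgeries. An even knot lifts to two knots exchanged by $\tau$. An odd knot lifts to one invariant knot disjoint from the fixed set. The core of a band lifts to an invariant knot meeting the fixed set twice. A half twist of the band changes the framing of this lift by one, so every framing occurs [9].

The *duals* of $\mathcal D$ are its dual arcs and dual knots in $T(\mathcal D)$. The exterior of the duals in $T(\mathcal D)$ is the exterior of $\mathcal D$ in $T$. Hence a family $\mathcal E$ in $T(\mathcal D)$ that misses the duals may be regarded as a family in $T$, and
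$$T(\mathcal D\sqcup\mathcal E)=T(\mathcal D)(\mathcal E).$$

## 3. Divides with cusps and their moves

Write
$$S^3=\{(\mathbf x,\mathbf y)\mid \mathbf x\in D^2,\ \mathbf y\in T_{\mathbf x}\mathbb R^2,\ |\mathbf x|^2+|\mathbf y|^2=1\},\qquad \tau(\mathbf x,\mathbf y)=(\mathbf x,-\mathbf y).$$
The quotient triple is $T_0=(S^3,U)$, where $U$ is an unknot.

A *divide with cusps* [14] is a finite union $C\subset D^2$ of closed curves and intervals whose only singularities are cusps and transverse double points. The intervals meet $\partial D^2$ transversally at their endpoints, which are distinct. Its link is
$$L(C)=\{(\mathbf x,\mathbf y)\in S^3\mid \mathbf x\in C,\ \mathbf y\in T_{\mathbf x}C\}.$$

An interval gives a knot meeting the fixed circle twice. A continuous tangent vector along a curve switches between forward and backward at each cusp. So a closed curve with an even number of cusps gives two knots exchanged by $\tau$. A closed curve with an odd number of cusps, which we call *odd*, gives one invariant knot.

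**Definition 3.1.** A *Kirby divide* is a divide with cusps $C$ with an integer on each curve, where the integers on odd curves are even. We use these integers as framings of $L(C)$. A *band diagram* is a family in $T_0$.

**Proposition 3.2.** *The framed link of a Kirby divide is the lift of a band diagram. Every band diagram arises in this way up to isotopy.*

*Proof.* Only the framings on odd curves need comment. If $K'$ is a parallel of an odd knot $K$, the preimages of $K$ and $K'$ have linking number $2\operatorname{lk}(K,K')$. So the lifted framings are exactly the even ones.

For the second assertion, note that $S^3/\tau\smallsetminus U$ is the projectivized tangent bundle of the open disk, with its standard contact structure. Isotope the cores of the bands so that near their ends they are the tangent lifts of radial segments. Keeping the ends fixed, isotope the cores and the knots to generic Legendrian curves [3, §3.3]. Their projection to $D^2$ is the required divide with cusps. (Compare [13].) ∎

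Thus a Kirby divide $C$ with band diagram $\mathcal D$ determines a real 3-manifold $Y(C)$ with quotient $T_0(\mathcal D)$. Its underlying manifold is the surgery on $L(C)$.

**Definition 3.3.** We consider the following moves on band diagrams, together with their inverses.

- **(M0)** Apply a diffeomorphism of the pair $(S^3,U)$.
- **(M1)** In a ball that meets $U$ in an unknotted arc and misses the diagram, add a trivial band with one half twist.
- **(M2)** In a ball that misses $U$ and the diagram, add an unknot with framing $\pm1$.
- **(M3)** Write $\mathcal D=\mathcal D_0\sqcup\mathcal D_1$, where $\mathcal D_0$ has no odd knots. Move $\mathcal D_1$ by an ambient isotopy of the triple $T_0(\mathcal D_0)$ to another position that misses the duals of $\mathcal D_0$.
- **(M4)** Let $K$ be an odd knot with a small meridian $\mu$. Replace $U$ by a band sum $U'$ of $U$ and $\mu$, along a band that misses the diagram and the interior of the meridian disk. Then $U'$ is again an unknot. Add the band that cuts $U'$ back into $U\sqcup\mu$. The knot $K$ keeps its framing and is now even.

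We write $\mathcal D\sim\mathcal D'$ if the diagrams are related by (M0)–(M3). Because of (M0), a band diagram may be drawn on any unknot.

Upstairs, these are familiar moves performed symmetrically. Move (M1) adds a split $\pm1$-framed unknot, the link of a short chord. Move (M2) adds two such unknots, the link of a small closed curve with two outward cusps.

By general position, (M3) is a composition of isotopies and three elementary moves.

1. A core or a knot crosses a dual knot. Upstairs this is a pair of handle slides over two components exchanged by $\tau$.
2. A core or a knot crosses a dual arc (a *swim*). Upstairs this is a pair of handle slides over one invariant component.
3. A foot passes an endpoint of a dual arc (a *band slide*). Upstairs this is one handle slide along an invariant band.

Move (M4) changes a crossing between $K$ and $U$. Upstairs it splits the invariant knot into two knots exchanged by $\tau$, and encircles these with a $0$-framed unknot.

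None of the moves changes $T_0(\mathcal D)$ up to diffeomorphism. This is clear for (M0)–(M3). For (M4), surgery on $K$ makes $\mu$ isotopic to the dual knot. The isotopy is supported in the new solid torus, outside which the two classes $\varphi$ agree.

Any family $\mathcal E$ in $T_0(\mathcal D)$ can be isotoped off the duals. If $\mathcal D$ has no odd knots, the resulting diagram $\mathcal D\sqcup\mathcal E$ is well defined up to (M3).

**Proposition 3.4.** *Suppose that $\mathcal D\sim\mathcal D'$ and that these diagrams have no odd knots. Then there is a diffeomorphism $h:T_0(\mathcal D)\to T_0(\mathcal D')$ such that*
$$\mathcal D\sqcup\mathcal E\sim\mathcal D'\sqcup h(\mathcal E)$$
*for every family $\mathcal E$ in $T_0(\mathcal D)$. In particular, if $\mathcal D\sim\emptyset$, then $\mathcal D\sqcup\mathcal E\sim\mathcal E$ under any identification of $T_0(\mathcal D)$ with $T_0$.*

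*Proof.* It suffices to treat a single move, and (M0) is clear. For (M1) and (M2), take $h$ to be the identity outside the ball, and isotope $\mathcal E$ out of that ball. For (M3), apply the ambient isotopy to $\mathcal D_1\sqcup\mathcal E$, and let $h$ be induced by its final map. The last assertion follows from (M0). ∎

## 4. Diagrams of spanning surfaces

### 4.1. Setting

Let $\Sigma$ be a compact connected surface with nonempty boundary, embedded in a closed connected 3-manifold $Q$. Intersection with $\Sigma$ modulo $2$ defines a triple $(Q,\partial\Sigma,\varphi_\Sigma)$.

Decompose $\Sigma$ into one disk $\Delta$ and a set $B$ of bands. Identify $Q$ with the surgery $S^3_J$ on a framed link $J$, in such a way that $\Sigma$ misses the dual knots. This is possible because $\Sigma$ shrinks to a neighborhood of a graph.

Then $B\sqcup J$ is a band diagram on the unknot $\partial\Delta$. Its knots miss $\Delta$, so they are even, and
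$$T_0(B\sqcup J)=(Q,\partial\Sigma,\varphi_\Sigma).$$

We use Kirby's theorem in the following form ([7]; [4, Theorem 5.3.6]): every diffeomorphism $S^3_J\to S^3_{J'}$ is isotopic to one induced by a sequence of isotopies, handle slides, and additions or deletions of split $\pm1$-framed unknots.

**Proposition 4.1.** *The $\sim$-class $\kappa(\Sigma)$ of $B\sqcup J$ depends only on the diffeomorphism type of $(Q,\Sigma)$.*

*Proof.* First fix the decomposition of $\Sigma$. We claim the following.

> $(*)$ If $J=J_0\sqcup J_1$, then moving $\Sigma\sqcup J_1$ by an ambient isotopy $g_t$ of $S^3_{J_0}$, to a position that misses the dual knots of $J_0$, gives an equivalent diagram.

Perturb $g_t$ so that the path of the center of $\Delta$ misses the dual knots. Shrink $\Delta$, dragging the bands along, until all the disks $g_t(\Delta)$ miss them. The isotopy $g_t|_\Delta$ now extends to an ambient isotopy $k_t$ of $S^3$ supported away from $J_0$. The isotopy $k_t^{-1}g_t$ fixes $\Delta$, so it is a move (M3). The map $k_1$ is a move (M0). This proves $(*)$.

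Now take two surgery presentations of $Q$. Apply Kirby's theorem to the diffeomorphism $S^3_J\to Q\to S^3_{J'}$, carrying $\Sigma$ along. Isotopies and handle slides are instances of $(*)$. Before adding or deleting a split unknot, use $(*)$ to move $\Sigma$ out of the ball containing it, and then apply (M2). At the end we have two isotopic copies of $\Sigma$ in $S^3_{J'}$, and $(*)$ applies once more.

Finally, two decompositions of $\Sigma$ into one disk and bands differ by isotopies and slides of bands inside $\Sigma$. These are realized by (M0) and (M3). ∎

### 4.2. Crosscaps and tubes

To add a *crosscap* to $\Sigma$ is to attach a small trivial half-twisted band to its boundary. This is the move (M1), so it does not change $\kappa(\Sigma)$.

Let $a$ be an arc that meets $\Sigma$ only at its endpoints, transversally and in the interior. Remove small disks around the endpoints and insert a thin tube along $a$. We denote the result by $\Sigma_a$.

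**Proposition 4.2.** *Let $\Delta\subset S^3$ be a disk, and let $a$ be an arc whose ends approach $\Delta$ from opposite sides. Then $\kappa(\Delta_a)$ is the class of the empty diagram.*

*Proof.* Let $p,q$ be the endpoints of $a$, and let $D_p$ be the disk removed at $p$. Push the boundary of $\Delta_a$ into the surface until it reaches the tube at $q$, and then along one side of the tube to $p$. This isotopy carries $\Delta_a$ to
$$(\Delta\smallsetminus\operatorname{int}D_p)\cup\beta,$$
where $\beta$ is a band running along $a$ from $\partial D_p$ to the outer boundary. We may change $\beta$ by any number of full twists, by pushing along a spiral on the tube.

The annulus $\Delta\smallsetminus\operatorname{int}D_p$ is a disk with a flat band $m$. So $\kappa(\Delta_a)$ is represented by $\{m,\beta\}$.

We first show that a crossing change between two strands of $a$ is realized by an isotopy of $\beta$ in $T_0(\{m\})$. Let $N$ be a small ball around $D_p$. It meets the link of $T_0(\{m\})$ only in $\partial D_p$, and it meets $\beta$ only near its foot. Of the two strands, consider the one farther from $p$ along $a$. Push a finger of it along the other strand until it reaches $N$, sweep the finger around $N$, and retract it. This changes the crossing. It is a move (M3).

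The sphere $S^3$ cut open along $\Delta$ is a ball. Hence crossing changes and isotopies turn $a$ into a short unknotted arc passing around the edge of $\Delta$. Since $\Delta_a$ is nonorientable, we may then take $\beta$ to be a trivial band with one half twist.

The lift of $\beta$ is now a $\pm1$-framed unknot, and the lift of $m$ is its $0$-framed meridian. Delete $\beta$ by (M1), using Proposition 3.4. There remains one band whose lift is an unknot with framing $\mp1$. A strong inversion of the unknot is standard [8], so this band is a trivial half-twisted band. Delete it by (M1). ∎

**Proposition 4.3.** *For every connected surface $\Sigma\subset Q$ with nonempty boundary and every arc $a$, we have $\kappa(\Sigma_a)=\kappa(\Sigma)$.*

*Proof.* After adding a crosscap, we may assume that $\Sigma$ is one-sided. Isotope $a$ so that both endpoints lie in $\Delta$. Dragging one endpoint around the crosscap if necessary, arrange that the ends approach $\Delta$ from opposite sides. Perturb $a$ off the dual knots of $J$.

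Then $\Sigma_a=\Delta_a\cup B$. Choose a decomposition of $\Delta_a$ whose bands miss the feet of $B$, and let $\mathcal D$ be its diagram. The class $\kappa(\Sigma_a)$ is represented by $\mathcal D\sqcup B\sqcup J$. By Proposition 4.2, $\mathcal D\sim\emptyset$. Proposition 3.4 therefore gives $\mathcal D\sqcup B\sqcup J\sim B\sqcup J$. ∎

### 4.3. Independence of the surface

A *spanning surface* of $T=(Q,L,\varphi)$ is a compact surface $\Sigma\subset Q$ with $\partial\Sigma=L$ and $\varphi_\Sigma=\varphi$. It may be disconnected and may have closed components.

For such a surface, define $\kappa(\Sigma)$ by first adding tubes to make $\Sigma$ connected. Two systems of tubes can be made disjoint and added together. So by Proposition 4.3, the class $\kappa(\Sigma)$ is well defined and is unchanged by adding any tube. It is also unchanged by adding a small sphere, since tubing that sphere to $\Sigma$ gives back $\Sigma$ up to isotopy.

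**Proposition 4.4.** *Every triple $T$ has a spanning surface $\Sigma$, and $\kappa(\Sigma)$ depends only on $T$.*

*Proof.* Let $X$ be the exterior of $L$, and let $\xi$ be the real line bundle on $X$ with $w_1(\xi)=\varphi$. On each boundary torus $\varphi$ is nonzero on the meridian, so it is dual to a longitude. Choose a section of $\xi|_{\partial X}$ vanishing transversally on one longitude of each torus, and extend it generically over $X$. Its zero set extends radially to a spanning surface. Conversely, every spanning surface arises from such a section.

Let $\Sigma,\Sigma'$ be spanning surfaces. The class $\varphi$ vanishes on the longitudes that they cut out on $\partial X$. So on each torus these longitudes differ by an even number of meridians. A crosscap changes a longitude by $\pm2$ meridians. After adding crosscaps and applying an isotopy, we may thus assume that $\Sigma$ and $\Sigma'$ agree near $L$, including a collar of $\partial X$.

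Let $s,s'$ be sections defining them. Near each boundary torus, $s'$ is $s$ times a nowhere zero function. Suppose this function is negative. Rotate a neighborhood of the corresponding component of $L$ once around its core, carrying $\Sigma'$ along and moving $s'$ by parallel transport. The surfaces again agree near $L$. The sign of $s'$ there is reversed, because $\xi$ has monodromy $-1$ around the meridian. We may therefore assume that $s=s'$ near $\partial X$.

Choose a generic homotopy $s_t$ from $s$ to $s'$ that is constant near $\partial X$. Its zero set is a 3-manifold in $X\times[0,1]$ on which $t$ is a Morse function. Between critical values, the surface $s_t^{-1}(0)$ changes by an isotopy. At a critical value, it gains or loses a small sphere or a tube. None of these changes affects $\kappa$. ∎

We denote the resulting class by $\kappa(T)$.

## 5. The calculus

### 5.1. Main result

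**Theorem 5.1.**

1. *Every real 3-manifold is equivariantly diffeomorphic to $Y(C)$ for a Kirby divide $C$ without odd curves. If its quotient is $S^3$, then $C$ can be chosen to consist of intervals.*
2. *For Kirby divides $C$ and $C'$, the real 3-manifolds $Y(C)$ and $Y(C')$ are equivariantly diffeomorphic if and only if their band diagrams are related by the moves (M0)–(M4).*
3. *If neither divide has an odd curve, then (M0)–(M3) suffice. If both consist of intervals, then (M0), (M1) and (M3) suffice.*

### 5.2. Proof of Theorem 5.1

Given a triple $T$, any diagram in the class $\kappa(T)$ presents $T$ and has no odd knots. If $Q=S^3$, we may take $J=\emptyset$. Proposition 3.2 then gives (1).

We saw in §3 that the moves preserve the real 3-manifold. For the converse, use (M4) to remove all odd knots. It remains to prove that
$$\mathcal D\in\kappa(T_0(\mathcal D))\tag{5.1}$$
for every diagram $\mathcal D=B\sqcup J$ consisting of bands $B$ and even knots $J$. Indeed, by Propositions 4.1 and 4.4, the right-hand side depends only on the diffeomorphism type of the triple.

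Choose a disk $\Delta$ bounded by $U$. Isotope the bands so that they leave $U$ in the direction opposite to $\Delta$, and make the cores and the knots transverse to $\Delta$.

Each knot of $J$ meets $\Delta$ in an even number of points. Rotating one foot of a band once around $U$ changes by one the number of intersections of its core with the interior of $\Delta$. So we may assume that this number is even for every core as well.

On each core and each knot, group the intersection points into consecutive pairs. The subarcs joining the pairs are disjoint. Add a tube to $\Delta$ around each of them, after making the bands thin enough to pass through the tubes. The result is a connected surface $\Sigma_0$ with boundary $U$. It misses $J$ and meets $B$ only in the feet.

Hence $\Sigma=\Sigma_0\cup B$ is an embedded surface in $S^3_J$. Its boundary is the link of $T_0(\mathcal D)$. Outside a neighborhood of $U\cup\mathcal D$, intersection with $\Sigma$ equals linking with $U$ modulo $2$. So $\Sigma$ is a spanning surface of $T_0(\mathcal D)$.

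Decompose $\Sigma_0$ into a disk and bands that miss the feet of $B$, and let $\mathcal D_0$ be the resulting diagram. Then $\mathcal D_0\sqcup\mathcal D$ represents $\kappa(\Sigma)$. Since $\Sigma_0$ is a disk with tubes, Proposition 4.3 gives $\mathcal D_0\sim\emptyset$. By Proposition 3.4,
$$\mathcal D_0\sqcup\mathcal D\sim\mathcal D.$$
This proves (5.1), and with it (2) and the first part of (3).

If both divides consist of intervals, then $Q=S^3$, and the entire argument can be carried out with $J=\emptyset$. In Proposition 4.1, two identifications of $Q$ with $S^3$ then differ by (M0). No other step introduces a framed knot, so (M2) is never used. ∎

### 5.3. Further examples

**Example 5.2.** A single chord with framing $p$ gives $p$-surgery on the unknot. Its band diagram is one trivial band with $p$ half twists. The theorem shows that every divide of intervals presenting the same real manifold can be reduced to this chord by (M0), band slides, swims, and adding or deleting short $\pm1$-framed chords.

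**Example 5.3.** Let $\mathcal A$ be an arrangement of $n$ real lines. The divide constructed in [14] has $n$ disjoint dotted intervals and $b=b_2(M(\mathcal A))$ closed curves with framing $0$. The curve of a chamber with sign vector $(\delta_1,\dots,\delta_n)$ has one cusp for each sign change in
$$(-,\delta_1,\dots,\delta_n,+),$$
so it is odd.

Replacing the dots by zeros gives a Kirby divide for the boundary of the arrangement exterior. The involution has $n+1+b$ fixed circles, which is the number of chambers of $\mathcal A$. Applying (M4) to each closed curve gives a diagram with $n+b$ bands and $b$ even knots. The Kirby divides of two arrangements define the same real boundary exactly when they are related by our moves.

**Remark 5.4.** None of (M1), (M2) and (M4) can be omitted. Only (M4) changes the number of odd curves.

For the other two, let $\tau$ act on the real vector space spanned by the oriented components of $L(C)$. Let $\sigma_\pm$ be the signatures of the linking form on its $\pm1$-eigenspaces. Moves (M0) and (M3) are equivariant changes of basis, and (M4) adds a hyperbolic plane to the $-1$-eigenspace. So these moves preserve $(\sigma_+,\sigma_-)$. Move (M1) changes it by $\pm(0,1)$, while (M2) changes it by $\pm(1,1)$.
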